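\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
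\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\LK}{\Lambda_{\mathrm{K3}}}
\newcommand{\Lc}{\check{L}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting Loops for Tyurin Degenerations]{Splitting Loops for Tyurin Degenerations of K3 Surfaces: Mirror Symmetry for All Lattice Polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every very general projective Tyurin degeneration of lattice polarized K3 surfaces is mirror to a splitting of an elliptic fibration on a general member of the mirror family. This was conjectured by Giovenzana and Thompson, and was known for three polarizing lattices. More generally, we give a necessary and sufficient condition for the mirror splitting to exist, which applies to non-projective degenerations and needs no admissibility hypothesis. In the other direction, we show that an elliptic fibration together with a $1$-admissible cusp always has a splitting that is mirror to a Tyurin degeneration, but that some allowable splittings are mirror to none.
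\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. The first is to construct the mirror of a Tyurin degeneration of K3 surfaces for an arbitrary polarizing lattice. The second is to decide whether this construction can be reversed.

Doran, Harder, and Thompson \cite{DHT} proposed that when a Calabi-Yau manifold degenerates to a union $V_1 \cup V_2$, its mirror should be fibred over $\bP^1$, and that a loop in the base should cut the mirror into Landau-Ginzburg models for $V_1$ and $V_2$. For lattice polarized K3 surfaces, Giovenzana and Thompson turned this into a precise statement \cite[Conjecture 5.10]{GT}, and identified the choice of loop as the main obstacle to proving it. Its doubly admissible case is formulated as follows by Doran, Jones, Pichon-Pharabod, and Thompson \cite[Section 3.4]{DJPT}. The notation is recalled in Section \ref{sec:background}.

\begin{conjecture}\label{conj}
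Suppose that $\calX \to \Delta$ is an $L$-polarized Tyurin degeneration which is very general and doubly admissible, and let $\Lc$ be the mirror lattice. Then a very general $\Lc$-quasipolarized K3 surface $Y$ has an elliptic fibration and an allowable loop for which the quasipolarization is compatible and doubly admissible, and for which some isometry $\psi\colon J^\perp/J \to I^\perp/I$ satisfies
\[\psi(\Gamma) = L^\perp, \qquad \psi(\varphi_Y([r_i(b)]^\perp)) = \varphi_X(K_{V_i}^\perp) \quad (i = 1,2).\]
\end{conjecture}

The main theorem of \cite{DJPT} verifies this, by certified computer calculation, for eighteen degenerations polarized by $\langle 2 \rangle$, $\langle 4 \rangle$, or the hyperbolic plane $H$. We know of no other cases in the literature. Our main result treats all lattices, and its proof uses no machine computation.

\begin{theorem}\label{thm:intro1} \textup{(Corollary \ref{cor:conj})}
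For every lattice $L$, Conjecture \ref{conj} holds whenever $\calX \to \Delta$ is projective. For an arbitrary doubly admissible degeneration, its conclusion holds if and only if every root of $L^\perp \subset I^\perp/I$ lies in $\varphi_X(K_{V_1}^\perp)$ or in $\varphi_X(K_{V_2}^\perp)$.
\end{theorem}

The root condition can fail for non-projective models (Example \ref{ex:flop}). We deduce Theorem \ref{thm:intro1} from Theorem \ref{thm:mirror}, which is stronger in three ways. It has no admissibility hypothesis, so the mirror fibration need not have a section. It allows $\psi$ to be prescribed in advance. Finally, it produces the loop on every member of the mirror family outside a proper closed analytic subset.

\cite[Conjecture 5.10]{GT} also predicts a converse, in which one starts from the fibration. Here the answer depends on whether the loop is part of the given data.

\begin{theorem}\label{thm:intro2} \textup{(Theorems \ref{thm:weakconverse} and \ref{thm:noconverse})}
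\begin{enumerate}
\item Given an elliptic fibration on a very general $\Lc$-quasipolarized K3 surface and a $1$-admissible class $\tau \in \Lc^\perp$, there is an allowable loop of class $\pm\tau$ which is mirror to a projective Tyurin degeneration.
\item For $\Lc = H \oplus \langle -4 \rangle$ there is an allowable loop, compatible and doubly admissible, which is not mirror to any lattice polarized Tyurin degeneration.
\end{enumerate}
\end{theorem}

Our loops are level sets of a period. Near the Weierstrass equation $y^2 = (x-t^2)^2(x+2t^2)$, the base of an elliptic K3 surface contains an annulus foliated by circles along which a certain period is real. The relative periods of the two sides of such a circle define classes in $H^2(V_1;\bR)$ and $H^2(V_2;\bR)$. We show by a continuity argument that all sufficiently large ample classes of equal degree on the double curve occur. The degeneration then selects its loop through its own polarizing divisor.

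This confirms a picture suggested by Doran, Prebble, and Thompson \cite[Section 1]{DPT} for $L = H \oplus E_8 \oplus E_8$. They expected the loops to be parallel lines on the integral affine spheres of Alexeev, Brunyate, and Engel \cite{ABE}, with a flop moving one $\rmI_1$ fibre across the loop. The degenerations of elliptic K3 surfaces studied in \cite{ABE} and by Odaka \cite{Od} also guided Section \ref{sec:loops}, although we do not use their results.

\subsection{Structure of the paper}

Section \ref{sec:background} recalls the lattices attached to degenerations and to splittings, and introduces the periods of a marked loop. Section \ref{sec:loops} constructs loops with prescribed periods. Its key step is the compactness estimate of Lemma \ref{lem:estimate} and its main result is Proposition \ref{prop:realise}. Section \ref{sec:mirror} applies this to mirror symmetry: Theorem \ref{thm:intro1} is proved in Section \ref{sec:forward} and Theorem \ref{thm:intro2} in Section \ref{sec:converse}.

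\section{Degenerations, splittings, and periods}\label{sec:background}

We follow the conventions of \cite[Sections 3.1 and 3.3]{DJPT}, which are drawn from \cite{GT}. A \emph{root} is a class of square $-2$. We use the Torelli theorems and the surjectivity of the period map for K3 surfaces \cite{Huy} without further comment.

\subsection{Tyurin degenerations}\label{sec:tyurin}

A \emph{Tyurin degeneration} is a semistable degeneration of K3 surfaces $\calX \to \Delta$ with central fibre $V_1 \cup_C V_2$, where the $V_i$ are rational and $C$ is a smooth anticanonical curve in both. We have $K_{V_1}^2 + K_{V_2}^2 = 0$, and each $V_i$ is $\bP^1 \times \bP^1$, $\bF_2$, or an iterated blow-up of $\bP^2$ \cite[Lemma 1.14]{Ko}.

Let $X$ be a smooth fibre. Monodromy determines a primitive isotropic plane $I \subset H^2(X;\bZ)$, and we write $\Lambda := I^\perp/I \cong H \oplus E_8 \oplus E_8$. Set $\xi := (C,-C) \in H^2(V_1;\bZ) \oplus H^2(V_2;\bZ)$. By \cite[Lemma 3.5]{Fr84} there is a surjection of lattices $\varphi_X\colon \xi^\perp \to \Lambda$ with kernel $\bZ\xi$.

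The degeneration is \emph{$L$-polarized} if its smooth fibres are quasipolarized by a monodromy invariant lattice $L$, and $\calX$ carries an effective, flat, nef divisor $A$ with class in $L$ whose restrictions $A_i := A|_{V_i}$ satisfy $A_i^2 > 0$. Then $L$ is orthogonal to $I$ and embeds in $\Lambda$. We regard $A = (A_1,A_2)$ as an element of $\xi^\perp$, so that $\varphi_X(A) \in L$. The curve $C$ is nef on at least one component, so the Hodge index theorem gives
\[A \cdot C := A_1 \cdot C = A_2 \cdot C > 0.\]
The degeneration is \emph{doubly admissible} if $I \subset H \oplus H \subset L^\perp$. It is \emph{very general} if its limit period lies in the closure of no Noether-Lefschetz locus. In that case every line bundle on $\calX$ has class in $L$.

Let $\calP_i \subset H^2(V_i;\bR)$ be the positive cone and put
\[\calE_i := \{e \in H^2(V_i;\bZ) \mid e^2 = -1,\ e \cdot C = 1\}.\]
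The hyperplanes $e^\perp$, for $e \in \calE_i$, are locally finite in $\calP_i$.

\begin{lemma}\label{lem:chamber}
For $e \in \calE_i$, either $e$ or $K_{V_i} - e$ is effective. The ample cone of $V_i$ lies in a single chamber $\calC_i$ of the complement of the $e^\perp$ in $\calP_i$. If $B$ is nef and big with $B \cdot C > 0$, then $\calC_i$ contains every class which is positive on $\calE_i \cap B^\perp$ and whose ray is sufficiently close to that of $B$.
\end{lemma}

\begin{proof}
Riemann-Roch gives $\chi(\calO(e)) = 1$, which proves the first claim. It follows that an ample class is nonzero on $e$, which proves the second. Finally, $B$ lies in the closure of $\calC_i$. If $e \in \calE_i \cap B^\perp$ then $B \cdot (K_{V_i} - e) < 0$, so $e$ is effective and hence positive on $\calC_i$. The last claim now follows from local finiteness.
\end{proof}

\subsection{Splittings of elliptic fibrations}

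Let $\pi\colon Y \to \bP^1$ be an elliptic fibration on a K3 surface, with fibre class $F$. We do not require a section. A simple loop $\gamma$ avoiding the singular values divides $\bP^1$ into discs $\Delta_1,\Delta_2$, with preimages $Y_1,Y_2$. Fix $p \in \gamma$ and let $F_p := \pi^{-1}(p)$.

The \emph{sweep} of a class $v \in H_1(F_p;\bZ)$ along a path is the $2$-chain traced out by parallel transport, oriented so that its boundary is the initial cycle minus the final one. Let $r_i(v) \in H_2(Y_i,F_p;\bZ)$ be the sweep of $v$ anticlockwise around $\partial\Delta_i$.

The loop is \emph{allowable} if $H_1(F_p;\bZ)$ has a symplectic basis $(a,b)$ such that monodromy around $\partial\Delta_i$ acts by $a \mapsto a$, $b \mapsto b + (e(Y_i)-12)a$, and such that the class of $r_1(a)$ in $F^\perp/\bZ F$ is primitive. Here $e(Y_i)$ is the Euler number. We call any lift $\tau \in F^\perp$ of this class a \emph{class of $\gamma$}, and set $J := \bZ F \oplus \bZ\tau$. Define
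\[S_i := \{x \in H_2(Y_i,F_p;\bZ) \mid \partial x \in \bZ a\}/\bZ r_i(a).\]
We use the following results from \cite[Sections 2 and 4]{GT} and \cite{HT}; see also \cite[Section 3.1]{DJPT}.

\begin{enumerate}[(S1)]
\item Over any disc with $p$ on its boundary, the relative homology carries the \emph{Seifert pairing} $\langle\cdot,\cdot\rangle$. It is compatible with passing to subdiscs, and a Lefschetz thimble has self-pairing $1$. If $r(v)$ is the sweep of $v$ around the boundary, then $\langle x,r(v)\rangle = \langle \partial x,v\rangle$, where $\langle a,b\rangle = -1$. If the disc is cut into two subdiscs along an arc from $p$, the relative homology is the direct sum of those of the pieces. The pairing between the two summands is $\langle\partial x,\partial x'\rangle$ in one order and zero in the other.
\item The negative of the Seifert pairing makes $S_i$ a lattice. Write $C := [r_i(b)] \in S_i$, so that $\partial x = (x\cdot C)a$. The pair $(S_i,C)$ is isometric to $(H^2(V;\bZ),-K_V)$ for some rational surface $V$ with a smooth anticanonical curve and $K_V^2 = 12 - e(Y_i)$ \cite[Theorem 4.10]{GT}, \cite[Theorem 3.25]{HT}.
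\item Gluing chains, $(x_1,x_2) \mapsto x_1 - x_2$, defines a surjection of lattices $\varphi_Y$ from $(C,-C)^\perp \subset S_1 \oplus S_2$ to $J^\perp/J$, with kernel $\bZ(C,-C)$.
\end{enumerate}

A quasipolarization $\Lc \subset \NS(Y)$ is \emph{compatible} with $\pi$ and $\gamma$ if $F \in \Lc$ and $\tau$ can be chosen in $\Lc^\perp$. In this case $\Gamma := (F^\perp \cap \Lc)/\bZ F$ embeds in $J^\perp/J$. An isotropic vector is \emph{$1$-admissible} in a lattice if it lies in a sublattice isometric to $H$. A compatible quasipolarization is \emph{doubly admissible} if $F$ is $1$-admissible in $\Lc$ and $\tau$ is $1$-admissible in $\Lc^\perp$.

\subsection{Markings and periods}

Fix $V_1$ and $V_2$ as in Section \ref{sec:tyurin}.

\begin{definition}
A \emph{marking} of an allowable loop is a pair of isometries $\mu_i\colon S_i \to H^2(V_i;\bZ)$ with $\mu_i(C) = C$. It induces an isometry $\psi_\mu\colon J^\perp/J \to \Lambda$, characterised by $\psi_\mu\varphi_Y = \varphi_X(\mu_1 \oplus \mu_2)$.
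\end{definition}

By construction, $\psi_\mu$ takes $\varphi_Y([r_i(b)]^\perp)$ to $\varphi_X(K_{V_i}^\perp)$, as Conjecture \ref{conj} requires.

Normalise the holomorphic $2$-form $\omega$ on $Y$ by $\int_\tau\omega = 1$. Integration gives a homomorphism $J^\perp/J \to \bC/\bZ$. Using $\psi_\mu$, we view it as a point
\[z \in \Lambda_\bC/\Lambda, \qquad \text{with real part } \beta \in \Lambda_\bR/\Lambda.\]
Since $\omega$ vanishes on $F_p$, we may also define $\alpha_i \in S_i \otimes \bR$ by
\[\alpha_i \cdot x = \im\left(\int_x\omega \Big/ \int_{r_i(a)}\omega\right) = (-1)^{i-1}\im\int_x\omega.\]
We use $\mu$ to regard $\alpha := (\alpha_1,\alpha_2)$ as a class on $V_1$ and $V_2$. By (S3) we have $\alpha \in \xi^\perp_\bR$ and $\im z = \varphi_X(\alpha)$.

Split $H_2(Y;\bZ) = H \oplus H \oplus \Lambda$, with $F$ in the first summand and with isotropic basis $\tau,\tau^*$ for the second. The equations $\omega\cdot F = \omega^2 = 0$ and $\omega \cdot \tau = 1$ give
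\begin{equation}\label{eq:omega}
\omega = \tau^* + \tilde{z} - \tfrac12\tilde{z}^2\,\tau + sF
\end{equation}
for some $s \in \bC$ and some lift $\tilde{z} \in \Lambda_\bC$ of $z$. In particular,
\begin{equation}\label{eq:volume}
\int_Y \omega\wedge\overline{\omega} = 2(\im z)^2 = 2(\alpha_1^2 + \alpha_2^2).
\end{equation}

\section{Constructing loops with prescribed periods}\label{sec:loops}

In this section all fibrations have a section. We consider Weierstrass equations
\[y^2 = x^3 + f(t)x + g(t), \qquad \deg f \leq 8, \quad \deg g \leq 12,\]
with discriminant $D := 4f^3 + 27g^2$. Call $(f,g) \in \bC^{22}$ \emph{regular} if $D \neq 0$ and there is no point of $\bP^1$ at which $f$ and $g$ vanish to orders at least $4$ and $6$. The minimal resolution $Y$ is then a K3 surface.

We use two standard kinds of smooth family. Firstly, the Weierstrass models near a regular pair have a simultaneous resolution after a finite base change \cite{Ar}. Secondly, an elliptic fibration extends over the locus in the Kuranishi space of $Y$ where $F$ remains algebraic. Where the section also remains algebraic, $(f,g)$ can be chosen to vary holomorphically. In both kinds of family, Ehresmann's theorem shows that an allowable loop persists under small deformations, with locally constant lattices and continuously varying periods.

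\subsection{Flat circles}

Let $N \subset \bC^{22}$ be the open ball of radius $\varepsilon$ about $(-3t^4,2t^6)$. We fix $\varepsilon$ so small that the following constructions work uniformly on the closure of $N$.

Over the annulus $\bA := \{\frac12 \leq |t| \leq 2\}$, put $x' = x/t^2$ and $y' = y/t^3$. The fibres are then close to the nodal cubic $y'^2 = (x'-1)^2(x'+2)$. The circle $|x'-1| = 1$ encloses two branch points, and lifts to a cycle $a$ on which $y'$ is close to $(x'-1)\sqrt{x'+2}$. This cycle is defined for all $t \in \bA$. Every singular fibre over $\bA$ is of type $\rmI_n$, with vanishing cycle $a$.

Let $\tau$ be the sweep of $a$ anticlockwise around $|t| = 1$, and let $\omega$ be the multiple of $dx \wedge dt/y$ with $\int_\tau\omega = 1$. The normalising constant is bounded above and away from zero. The period of the sweep of $a$ along a path in $\bA$ is the integral of a holomorphic $1$-form
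\[\eta = (1 + O(\varepsilon))\frac{dt}{2\pi i t}, \qquad \oint_{|t|=1}\eta = 1.\]
Define $w(t) := \int_1^t\eta \in \bC/\bZ$. Near the unit circle, the level sets of $\im w$ are simple loops, which we call \emph{flat circles}. Let $\gamma$ be the flat circle through $p := 1$. Let $\Delta_1$ be the inner disc, so that $\im w > 0$ on the $\Delta_1$ side of $\gamma$.

\begin{lemma}\label{lem:flat}
Suppose that $(f,g) \in N$ is regular and that $\gamma$ contains no singular value.
\begin{enumerate}[(i)]
\item The loop $\gamma$ is allowable, with class $\tau$.
\item We have $\alpha_i \cdot C = -\frac{1}{2\pi}\log\|D\| + O(1)$, uniformly on $N$.
\item A singular value $c \in \bA \cap \Delta_i$ gives a class $e \in S_i$ with $e^2 = -1$, $e \cdot C = 1$, and $\int_e\omega = w(c)$ modulo $\bZ$. In particular $\alpha_i \cdot e = |\im w(c)|$.
\item If $\gamma$ is moved to the flat circle $\im w = -s$ without crossing a singular value, then $\alpha$ changes to $\alpha + s\xi$.
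\end{enumerate}
\end{lemma}

\begin{proof}
(i) Complete $a$ to a symplectic basis $(a,b)$ and let $\sigma(t)$ be the ratio of the periods of the fibre over $b$ and over $a$. The fibres are close to a nodal cubic with vanishing cycle $a$. So $q := e^{2\pi i\sigma}$ is small and $qj$ is close to $1$, where $j = 6912f^3/D$. The monodromy fixes $a$, and sends $b$ to $b + ka$ where $k$ is the winding number of $q$ along $\gamma$. This equals the winding number of $D/f^3$, which is $e(Y_1) - 12$.

Primitivity of $\tau$ in $F^\perp/\bZ F$ is locally constant on the connected set of regular pairs in $N$, so we may check it in one example. Take
\[y'^2 = x'^3 - 3x' + u(t), \qquad u(t) = 2 - \delta(t^6 + t^{-6}),\]
with $\delta > 0$ small. On the positive real interval where $u \geq -2$, the real fibres contain an oval, which shrinks to a point at both ends. These ovals form a sphere which is disjoint from a general fibre. The sphere meets $\tau$ transversally in a single point, with $t = 1$ and $x' = 0$. Hence $\tau$ is primitive in $F^\perp/\bZ F$.

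(ii) Along $\gamma$ the form $\eta$ is real and positive, with total mass $1$. Therefore
\[\alpha_i \cdot C = \im\oint_\gamma\sigma\eta = \oint_\gamma(\im\sigma)\,\eta = -\frac{1}{2\pi}\oint_\gamma\log|D|\,\eta + O(1).\]
Write $D$ as a constant times a product of $24$ linear factors of norm $1$. The constant is comparable to $\|D\|$. The logarithm of the absolute value of each factor has uniformly bounded mean along $\gamma$. This proves (ii).

(iii) Let $e$ be the Lefschetz thimble of a node of the fibre over $c$, taken along a path from $p$ to $c$ in $\bA \cap \Delta_i$. It is the sweep of $a$ along this path, so the claims follow from (S1), (S2), and the definition of $w$.

(iv) To move the base point to $p'$, we add to $x \in S_i$ the sweep of $\partial x = (x \cdot C)a$ from $p'$ to $p$. This subtracts $(x \cdot C)w(p')$ from $\int_x\omega$.
\end{proof}

\begin{definition}
A pair $(\beta,\alpha) \in (\Lambda_\bR/\Lambda) \times \xi^\perp_\bR$ is \emph{realised} if it arises from a regular pair $(f,g) \in N$, for which $\gamma$ contains no singular value, and a marking of $\gamma$.
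\end{definition}

\subsection{A compactness estimate}

The next lemma shows that a surface with large periods stays away from the boundary of $N$. Let $\frac12N$ denote the concentric ball of half the radius.

\begin{lemma}\label{lem:estimate}
There is a constant $M > 0$ with the following property. In the setting of Lemma \ref{lem:flat}, suppose that for $i = 1,2$ we have $\alpha_i \cdot C > M$, and $|\alpha_i \cdot x| > M$ for all $x \in S_i$ with $x^2 = 0$ and $x \cdot C = 2$. Then some change of Weierstrass coordinates, which preserves $p$, $a$, and $\gamma$, moves $(f,g)$ into $\frac12N$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $(f_n,g_n)$ for $M = n$. We may assume that they converge to a point $(f,g)$ in the closure of $N$. By Lemma \ref{lem:flat}(ii) the discriminant of $(f,g)$ vanishes identically. Hence $(f,g) = (-3h^2,2h^3)$ for a binary quartic $h$ close to $t^2$, and the limiting equation is $y^2 = (x-h)^2(x+2h)$. The quartic $h$ has two zeros near $0$ and two near $\infty$.

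Suppose that the two zeros in $\Delta_i$ are distinct. Choose a simple loop $\ell$ in $\Delta_i$, based at $p$, which encloses exactly one of them and avoids the other. For each $n$, perturb $\ell$ slightly to avoid the singular values. For large $n$, the parallel transport of $a$ along $\ell$ is represented by the lift of the circle $|x-h| = |h|$ on which $y$ is close to $(x-h)\sqrt{x+2h}$. The branch of the square root is determined by $\sqrt{3h}$, which changes sign around $\ell$. So $a$ returns as $-a$.

The sweep $x_n$ of $a$ along $\ell$ thus has boundary $2a$, and defines a class in $S_i$ with $x_n \cdot C = 2$. Applying (S1) to the disc bounded by $\ell$ gives $\langle x_n,x_n\rangle = \langle 2a,a\rangle = 0$. The chains $x_n$ stay away from the branch points, so the periods $\int_{x_n}\omega$ are bounded. This contradicts $|\alpha_i \cdot x_n| > n$.

Therefore $h$ has a double zero near $0$ and a double zero near $\infty$. Apply the M\"obius transformation that fixes $1$ and sends these points to $0$ and $\infty$, and rescale $x$ and $y$. This takes $(f,g)$ to the centre of $N$, so it takes $(f_n,g_n)$ into $\frac12N$ for large $n$. The change of coordinates is close to the identity, so it preserves the classes $a$ and $\tau$. It therefore preserves $\eta$ and $\gamma$ as well, and we have a contradiction.
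\end{proof}

Fix such an $M$. Let $\calR \subset \xi^\perp_\bR$ be the set of all $\alpha$ such that, for $i = 1,2$,
\[\alpha_i \in \calC_i, \qquad \alpha_i \cdot C > M, \qquad \alpha_i \cdot x > M \text{ for all nonzero integral } x \in \partial\calP_i.\]
This set is convex. It is also open, because only finitely many such $x$ have bounded pairing with some point of a given compact subset of $\calP_i$.

\begin{lemma}\label{lem:limit}
Let $(\beta^n,\alpha^n)$ be realised pairs with $\alpha^n \in \calR$, converging to $(\beta,\alpha)$ with $\alpha_1^2,\alpha_2^2 > 0$. Assume that
\begin{equation}\label{eq:nocollision}
\beta \cdot \varphi_X(e_1,e_2) \notin \bZ \quad \text{whenever } e_i \in \calE_i \text{ and } \alpha_1 \cdot e_1 = \alpha_2 \cdot e_2 = 0.
\end{equation}
Then some elliptic K3 surface with section has a marked allowable loop with period $z = \beta + i\varphi_X(\alpha)$. If $\alpha \in \calR$, then $(\beta,\alpha)$ is realised.
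\end{lemma}

\begin{proof}
We pass to subsequences without comment. Let $(Y^n,\gamma^n,\mu^n)$ realise $(\beta^n,\alpha^n)$. By Lemma \ref{lem:estimate} we may assume that the coefficients of $Y^n$ converge to some $(f,g) \in N$. The loops $\gamma^n$ converge to the flat circle $\gamma$ of $(f,g)$.

We first show that $(f,g)$ is regular. By \eqref{eq:volume} and Fatou's lemma,
\[\int_{\bC}\left(\int_{\bC}\frac{|dx|^2}{|x^3 + f(t)x + g(t)|}\right)|dt|^2 < \infty.\]
The inner integral is infinite wherever $D(t) = 0$, so $D \neq 0$. It is also at least $\pi/3R$, where $R := \max(|f|^{1/2},|g|^{1/3})$, as one sees by integrating over $|x| \leq R$. If $f$ and $g$ vanished to orders $4$ and $6$ at $t_0$, then $R = O(|t-t_0|^2)$ and the outer integral would diverge. The same applies at $\infty$, in the coordinate $1/t$. So $(f,g)$ defines a K3 surface $Y$.

Let $c \in \gamma$ be a singular value of $Y$. It is a limit of singular values $c^n$ of $Y^n$, which we may assume to lie on a fixed side $\Delta_i$. Lemma \ref{lem:flat}(iii) gives classes $e^n \in \calE_i$ with $\alpha_i^n \cdot e^n \to 0$. Since $\alpha_i \in \calP_i$, these range over a finite set. So we may assume that $e^n = e_i$ is constant, and then $\alpha_i \cdot e_i = 0$. If $\alpha \in \calR$ this is impossible, so in that case $\gamma$ contains no singular value.

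In general, $c$ cannot be approached by singular values $c_1^n \in \Delta_1$ and $c_2^n \in \Delta_2$ from both sides. Indeed, the resulting class $\varphi_X(e_1,e_2)$ would have period $w(c_1^n) - w(c_2^n)$ on $Y^n$. This tends to $0$ in $\bC/\bZ$, contrary to \eqref{eq:nocollision}. We may therefore assume that all singular values of $Y^n$ near $c$ lie on one fixed side of $\gamma^n$. Divert $\gamma$ around a small disc centred at $c$, so as to leave the disc on that side. Doing this for every $c$ gives a loop $\gamma'$ which avoids the singular values of $Y$. For large $n$ it is isotopic to $\gamma^n$ in the complement of the singular values of $Y^n$.

Simultaneous resolution now shows that $\gamma'$ is allowable for $Y$, and identifies the lattices $S_i$ of $(Y^n,\gamma^n)$ with those of $(Y,\gamma')$. To compare periods, use base points on $\gamma^n$ converging to a point of $\gamma \cap \gamma'$. Moving the base point along $\gamma^n$ does not affect $\alpha^n$, because $\eta$ is real there. So the classes $(\mu_i^n)^{-1}(\alpha_i^n)$ converge in $S_i \otimes \bR$. The orthogonal group of a hyperbolic lattice acts properly discontinuously on vectors of positive square, so the $\mu_i^n$ range over a finite set. We may assume that they are constant, and they then give a marking of $\gamma'$ with periods $(\beta,\alpha)$. If $\alpha \in \calR$, then $\gamma' = \gamma$ and the pair is realised.
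\end{proof}

\subsection{Two starting examples}

\begin{lemma}\label{lem:start}
Some pair $(\beta,\alpha)$ with $\alpha \in \calR$ is realised.
\end{lemma}

\begin{proof}
We use two families with a small parameter $\delta$:
\begin{align}
y^2 + txy + \delta(t+1)^6y &= x^3, \label{eq:Z3}\\
y^2 + txy + \delta t(t+1)^4y &= x^3 + \delta(t+1)^4x^2. \label{eq:Z4}
\end{align}
These are the fibrations of types $A_{17}$ and $A_{15}A_1A_1$ from \cite[Appendix A]{DJPT}, in different coordinates. Up to constants, their discriminants are
\[\delta^3(t+1)^{18}\big(t^3 - 27\delta(t+1)^6\big) \quad\text{and}\quad \delta^4t^2(t+1)^{16}\big(t^2 - 16\delta(t+1)^4\big).\]
After a constant rescaling, both short Weierstrass forms tend to the centre of $N$ as $\delta \to 0$. The first has an $\rmI_{18}$ fibre at $t = -1$, and three $\rmI_1$ fibres near each of $0$ and $\infty$. The second has an $\rmI_{16}$ fibre at $t = -1$, and fibres $\rmI_2$, $\rmI_1$, $\rmI_1$ near each of $0$ and $\infty$.

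Take flat circles just inside and just outside $t = -1$. They bound end discs around $0$ and $\infty$, with lattices $(S_i^0,C^0)$. By (S2), in case \eqref{eq:Z3} both are those of $\bP^2$, and we put $B := C^0/3$. In case \eqref{eq:Z4} they have degree $8$, and a component of the $\rmI_2$ fibre gives a root $\rho \in (C^0)^\perp$ with period zero. This excludes $\bF_1$, so both are those of $\bP^1 \times \bP^1$, and we put $B := C^0/2$.

For each small $\delta$, deform the surface very slightly, so that the fibre at $t = -1$ splits into $\rmI_1$ fibres at points $c_j$ with distinct values of $\im w$. This is possible by local Torelli, since each $w(c_j) - w(c_k)$ is the period of a root of $J^\perp/J$. Choose a flat circle near this cluster which has any prescribed number of the $c_j$ on its inner side. A rescaling of $t$ by a factor close to $1$ makes this circle pass through $1$, and keeps $(f,g)$ in $N$.

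The thimbles $e_j$ of the $c_j$ have boundary $a$. So (S1) and (S2) give an orthogonal decomposition
\[S_i = S_i^0 \oplus \bigoplus_{c_j \in \Delta_i}\bZ e_j, \qquad C = C^0 - \sum_{c_j \in \Delta_i}e_j.\]
This is the lattice of a blow-up of $\bP^2$ or of $\bP^1 \times \bP^1$. By Lemma \ref{lem:flat}(iii) we have $0 < \alpha_i \cdot e_j < 1$, and in case \eqref{eq:Z4} we also have $|\alpha_i \cdot \rho| < 1$. By Lemma \ref{lem:flat}(ii), $\alpha_i \cdot C \to \infty$ as $\delta \to 0$. Hence
\begin{equation}\label{eq:start}
\alpha_i = m_iB + O(1), \qquad m_i \to \infty.
\end{equation}

If both $V_i$ are blow-ups of $\bP^2$, they involve $18$ points in total. Use \eqref{eq:Z3}, distribute the $c_j$ accordingly, and mark the loop so that $B$ is the class of a line and the $e_j$ are the exceptional classes.

Otherwise one component is $\bP^1 \times \bP^1$ or $\bF_2$, and the other is a blow-up of $\bP^2$ in $17$ points, with standard basis $l,E_1,\ldots,E_{17}$. Use \eqref{eq:Z4} and put all sixteen $c_j$ on the side of the latter. On the first component, mark the loop so that $B = -\frac12K$. On the second, mark it so that $B = 2l - E_1 - E_2$ and the $e_j$ are $l - E_1 - E_2, E_3,\ldots,E_{17}$.

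In every case $B$ is nef and big on $V_i$, and $\calE_i \cap B^\perp$ consists exactly of the $e_j$ on that side. So Lemma \ref{lem:chamber} and \eqref{eq:start} give $\alpha_i \in \calC_i$ for small $\delta$. The remaining inequalities defining $\calR$ hold because $m_i \to \infty$.
\end{proof}

\subsection{The continuity argument}

\begin{proposition}\label{prop:realise}
Every pair in $(\Lambda_\bR/\Lambda) \times \calR$ is realised. Moreover, let $A \in \xi^\perp$ be nef and big on both components, let $T > M$, and suppose that $(\beta,TA)$ satisfies \eqref{eq:nocollision}. Then some elliptic K3 surface with section has a marked allowable loop with period $z = \beta + iT\varphi_X(A)$.
\end{proposition}

\begin{proof}
The space $(\Lambda_\bR/\Lambda) \times \calR$ is connected. Its realised subset is nonempty by Lemma \ref{lem:start}. It is closed by Lemma \ref{lem:limit}, as \eqref{eq:nocollision} is vacuous for $\alpha \in \calR$.

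It is also open. By local Torelli and \eqref{eq:omega}, $z$ is a local coordinate on the deformations of $Y$ that preserve the fibration and the section. These deformations stay in $N$. The class $\alpha$ is determined by $\im z$ up to adding $s\xi$. By Lemma \ref{lem:flat}(iv), every small $s$ is obtained by moving the flat circle and rescaling $t$. This proves the first statement.

For the second, choose ample classes $A_i'$ on $V_i$ with $A_1' \cdot C = A_2' \cdot C$. Then $TA + \frac1nA'$ is ample on both components. It lies in $\calR$, because $A$ is integral and has positive pairing with $C$ and with every nonzero $x \in \partial\calP_i$. Apply Lemma \ref{lem:limit} as $n \to \infty$.
\end{proof}

\section{Application to mirror symmetry}\label{sec:mirror}

\subsection{From degenerations to splittings}\label{sec:forward}

We begin with a necessary condition.

\begin{lemma}\label{lem:roots}
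For any allowable loop compatible with a quasipolarization, every root of $\Gamma$ lies in $\varphi_Y([r_i(b)]^\perp)$ for $i = 1$ or $i = 2$.
\end{lemma}

\begin{proof}
A root of $\Gamma$ lifts to a root of $\NS(Y)$ orthogonal to $F$. Up to sign this is effective, so it is supported on fibres. Modulo $F$, the components of distinct fibres span mutually orthogonal, even, negative definite lattices. So modulo $F$ the root is supported on a single fibre. That fibre lies in some $Y_i$, and the root defines a class in $S_i$ with zero boundary.
\end{proof}

Now let $\calX \to \Delta$ be any $L$-polarized Tyurin degeneration.

\begin{definition}
A \emph{mirror datum} $(\Lc,F,\tau,\psi)$ consists of
\begin{itemize}
\item a primitive hyperbolic sublattice $\Lc \subset \LK$;
\item vectors $F \in \Lc$ and $\tau \in \Lc^\perp$ forming a basis of a primitive isotropic plane $J$;
\item an isometry $\psi\colon J^\perp/J \to \Lambda$ such that $\psi(\Gamma)$ is orthogonal to $L$, where $\Gamma := (F^\perp \cap \Lc)/\bZ F$.
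\end{itemize}
\end{definition}

\begin{example}\label{ex:datum}
Identify $H^2(X;\bZ)$ with $\LK$. Suppose that $L^\perp = H(m) \oplus \Lc$ and that $I$ contains a primitive isotropic vector $\tau \in H(m)$. Then $\Lc$ is the mirror lattice of Dolgachev \cite[Section 6]{Dol}. We have $I = \bZ F \oplus \bZ\tau$ with $F \in \Lc$, and $(\Lc,F,\tau,\mathrm{id})$ is a mirror datum.

In the doubly admissible case $\LK = H \oplus H \oplus \Lambda$, with $L \subset \Lambda$ and with $F$ and $\tau$ in the two copies of $H$. Then $\Lc = H \oplus \Gamma$, where $\Gamma$ is the orthogonal complement of $L$ in $\Lambda$, and both $F$ and $\tau$ are $1$-admissible.
\end{example}

Given a mirror datum, let $\bD \subset \bP(\Lc^\perp_\bC)$ be the period domain. Each point of $\bD$ is the period of a marked K3 surface $Y$. After changing the marking by the Weyl group and a sign, we may assume that $F$ is nef, so that it defines an elliptic fibration. We call such a marked surface a \emph{member} of the mirror family. It is \emph{general} if its fibration has the largest number of singular fibres that occurs on its component of $\bD$.

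In a local family of members, the singular values form a branched cover of the base. So the periods of the general members form the complement of a nowhere dense closed analytic subset of $\bD$.

\begin{theorem}\label{thm:mirror}
Let $\calX \to \Delta$ be an $L$-polarized Tyurin degeneration and let $(\Lc,F,\tau,\psi)$ be a mirror datum. The following are equivalent.
\begin{enumerate}
\item Every root of $\psi(\Gamma)$ lies in $\varphi_X(K_{V_1}^\perp)$ or in $\varphi_X(K_{V_2}^\perp)$.
\item Every general member of the mirror family has an allowable loop of class $\pm\tau$, with a marking $\mu$ such that $\psi_\mu = \psi$.
\item Some member of the mirror family has such a marked loop.
\end{enumerate}
These conditions hold if $\calX$ has a relatively ample line bundle with class in $L$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:roots}. Let $A$ be the polarizing divisor, and consider the condition
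\begin{equation}\label{eq:star}
\varphi_X(e_1,e_2) \notin \psi(\Gamma) \quad \text{whenever } e_i \in \calE_i \text{ and } A_1 \cdot e_1 = A_2 \cdot e_2 = 0.
\end{equation}
This follows from (1). Indeed, $\varphi_X(e_1,e_2)$ is a root. If it lay in $\varphi_X(K_{V_1}^\perp)$, say, then $e_2$ would be a nonzero multiple of $C$, which is impossible since $A \cdot C > 0$. If there is a relatively ample class in $L$, we may use it in place of $A$, and then \eqref{eq:star} is vacuous by Lemma \ref{lem:chamber}. It therefore suffices to prove that \eqref{eq:star} implies (2).
\medskip

\textbf{Step 1: choosing a period.} Put $P := \tau^\perp \cap \Lc^\perp$. The natural map $P \to J^\perp/J$ has kernel $\bZ\tau$, and its image is orthogonal to $\Gamma$. By comparing ranks, the image spans $\Gamma^\perp_\bQ$. As $\varphi_X(A) \in L$, the class $\psi^{-1}\varphi_X(A)$ has a lift $v \in P_\bQ$.

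Fix $T > M$ and a vector $u_0 \in \Lc^\perp_\bQ$ with $u_0 \cdot \tau = 1$. Let $u \in P_\bR$ be very general and set
\[\omega := u_0 + u + iTv + c\tau,\]
where $c \in \bC$ is determined by $\omega^2 = 0$. Then $\omega \cdot \overline{\omega} = 2T^2A^2 > 0$, so $\omega$ defines a point of $\bD$. Via $\psi$, its restriction to $J^\perp$ is a point $z = \beta + iT\varphi_X(A)$ of $\Lambda_\bC/\Lambda$.

We claim that $(\beta,TA)$ satisfies \eqref{eq:nocollision}. Suppose that $\beta \cdot \varphi_X(e_1,e_2) \in \bZ$, and let $\rho \in J^\perp$ be a lift of $\psi^{-1}\varphi_X(e_1,e_2)$. Then $(u_0 + u) \cdot \rho \in \bZ$. As $u$ is very general, $\rho$ is orthogonal to $P$ and $u_0 \cdot \rho \in \bZ$. After subtracting an integer multiple of $\tau$, we may assume that $\rho$ is orthogonal to all of $\Lc^\perp$. Then $\rho \in F^\perp \cap \Lc$, so $\varphi_X(e_1,e_2) \in \psi(\Gamma)$. The claim follows from \eqref{eq:star}.

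Proposition \ref{prop:realise} now gives an elliptic K3 surface $\pi\colon Y' \to \bP^1$ with section, and a marked allowable loop with period $z$.
\medskip

\textbf{Step 2: twisting.} Split both $\LK$ and $H_2(Y';\bZ)$ as $H \oplus H \oplus \Lambda$, compatibly with $\psi$ and $\psi_\mu$ respectively. This identifies the two lattices, matching their classes $F$ and $\tau$. Both $\omega$ and the period $\omega'$ of $Y'$ have the form \eqref{eq:omega}, with lifts $\tilde{z}$ that differ by an element $\lambda \in \Lambda$. The Eichler transvection
\[x \longmapsto x + (x\cdot\tau)\lambda - (x\cdot\lambda)\tau - \tfrac12\lambda^2(x\cdot\tau)\tau\]
fixes $F$ and $\tau$, acts trivially on $J^\perp/J$, and translates $\tilde{z}$ by $\lambda$. So we may choose the identification such that $\omega = \omega' + sF$ for some $s \in \bC$.

We now apply a Tate-Shafarevich twist, in the form given by Verbitsky \cite{Ve}. Let $\kappa$ be an area form on $\bP^1$ of total area $1$, and put $\Omega := \omega' + s\pi^*\kappa$. This form is closed, and satisfies $\Omega \wedge \Omega = 0$ and $\Omega \wedge \overline{\Omega} = \omega' \wedge \overline{\omega}' > 0$. It is therefore a holomorphic symplectic form for a new complex structure on the same manifold. Since $\Omega \wedge \pi^*dt = 0$, the map $\pi$ is still holomorphic. We obtain a member $Y$ of the mirror family with period $\omega$. The smooth fibration has not changed, so $Y$ has the required marked loop.
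\medskip

\textbf{Step 3: spreading out.} Call a member \emph{good} if it has a marked loop as in (2). This depends only on its period. Indeed, by the Torelli theorem, two members with the same period are isomorphic, and their markings differ by an element of the Weyl group fixing the nef class $F$. Such an element is a product of reflections in components of fibres. The reflection in a component lying in $Y_i$ fixes $F$ and the class of the loop. It acts on $J^\perp/J$ through the corresponding reflection of $S_i$, which fixes $C$, so it can be absorbed into $\mu_i$.

The good periods form an open set, since allowable loops persist under small deformations. They also form a closed subset of the general locus. To see this, take small discs around the singular values of a general member. On nearby members each disc contains exactly one singular value. Any loop on a nearby member can therefore be isotoped off the discs, and then carried back to the given member.

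The general locus is connected and dense in each component of $\bD$. By Step 2, all general members over the component containing $\omega$ are good. When periods are normalised by $\omega \cdot \tau = 1$, the two components of $\bD$ are distinguished by the half of the positive cone that contains $\im z$. So the same argument, applied to the datum $(\Lc,F,-\tau,\psi)$, treats the other component.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $\calX \to \Delta$ be a doubly admissible $L$-polarized Tyurin degeneration. The conclusion of Conjecture \ref{conj} holds if and only if every root of $L^\perp \subset I^\perp/I$ lies in $\varphi_X(K_{V_1}^\perp)$ or in $\varphi_X(K_{V_2}^\perp)$. It holds if $\calX \to \Delta$ is very general and projective.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{lem:roots}. For sufficiency, apply Theorem \ref{thm:mirror} to the datum of Example \ref{ex:datum}, for which $\psi(\Gamma) = L^\perp$. A very general $\Lc$-quasipolarized K3 surface has N\'eron-Severi lattice $\Lc$. So the change of marking that makes $F$ nef preserves the polarizing sublattice, and the surface is a general member. The loop has class $\pm\tau$, so the quasipolarization is compatible and doubly admissible. Finally, if $\calX$ is very general and projective, then its relatively ample class lies in $L$.
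\end{proof}

\begin{example}\label{ex:flop}
Consider a very general $\langle 2 \rangle$-polarized degeneration with $V_1 = \mathrm{Bl}_{18}\bP^2$ and $V_2 = \bP^2$, where $A$ restricts to the class of a line on each component \cite[Section 5]{Fr84}. Flop one of the eighteen exceptional curves to $V_2$. In the new model $A$ is still nef, and big on both components. Each component now contains a $(-1)$-curve $e_i$ orthogonal to $A$. The root $\varphi_X(e_1,e_2) \in L^\perp$ lies in neither $\varphi_X(K_{V_i}^\perp)$, so this model has no mirror splitting. It is not projective, and it does not appear in the classification of \cite{DJPT}, which we understand as a classification of projective models.
\end{example}

\subsection{From splittings to degenerations}\label{sec:converse}

We first need projective Tyurin degenerations over every Type II cusp. The following statement assembles known results of Friedman, Kond\={o}, and Shepherd-Barron \cite{Fr83,Fr84,Ko,SB}. We include a proof because we need it in this exact form.

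\begin{proposition}\label{prop:existence}
Let $L \subset \LK$ be primitive and hyperbolic, and let $J \subset L^\perp$ be a primitive isotropic plane. There is an $L$-polarized Tyurin degeneration with a relatively ample class in $L$, such that $(H^2(X;\bZ),L,I) \cong (\LK,L,J)$.
\end{proposition}

\begin{proof}
Choose $\lambda \in L$ of positive square and orthogonal to no root of $L$. We take the very irrational vector that defines the quasipolarization to be close to $\lambda$.

Start with the lattices of $V_1 = V_2 = \mathrm{Bl}_9\bP^2$, each with standard basis $l,E_1,\ldots,E_9$. The classes $l - E_1 - E_2 - E_3$ and $E_j - E_{j+1}$ on the two components, together with $(E_9,E_9)$, are a set of simple roots for $\xi^\perp/\bZ\xi$ \cite[Section 3.3]{DJPT}. Identify $J^\perp/J$ with $\xi^\perp/\bZ\xi$ so that $\lambda$ is nonnegative on all of them. Lift $\lambda$ to $A \in \xi^\perp$ with $A_1 \cdot E_9 = 0$. Then each $A_i$ is a nonnegative combination of
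\begin{equation}\label{eq:nef}
l, \quad l - E_1, \quad 2l - E_1 - E_2, \quad 3l - E_1 - \cdots - E_j \quad (3 \leq j \leq 9).
\end{equation}

Choose a very general homomorphism $\tilde\phi\colon J^\perp \to \bC$ vanishing on $L$, so that its kernel is $L$. It induces a homomorphism $\phi$ from $\xi^\perp/\bZ\xi$ to the elliptic curve $C := \bC/\tilde\phi(J)$, whose kernel is the image of $L$. Extend $\phi$ to a difference $\phi_1 - \phi_2$ of maps $\phi_i\colon H^2(V_i;\bZ) \to \Pic(C)$ with $\deg\phi_i(x) = x \cdot C$. Construct $V_i$ by embedding $C$ in $\bP^2$ using $\phi_i(l)$ and successively blowing up the points $\phi_i(E_j)$. The classes \eqref{eq:nef} are nef on $V_i$, so $A$ is nef. The surface $X_0 := V_1 \cup_C V_2$ has period $\phi$, and is $d$-semistable because $\phi(\xi) = 0$.

We use the following facts from \cite{Fr83,Fr84}; see also \cite[Sections 3 and 4]{AE}. The smoothing component of the versal deformation of $X_0$ is smooth, with smooth total space. Its singular fibres lie over a smooth divisor, on which $(C,\phi)$ are local coordinates. The exponential sequence gives a map $I^\perp \to H^2(X_0,\calO) \cong \bC$, which lifts $\phi$ and identifies $I$ with the period lattice of $C$.

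Both $I^\perp$ and $J^\perp$ are thus identified with the fibre product of $\xi^\perp/\bZ\xi$ and $\bC$ over $C$. The resulting isometry $I^\perp \cong J^\perp$ extends to $H^2(X;\bZ) \cong \LK$, as it is a composition of a change of basis of the isotropic plane and Eichler transvections in suitable splittings. Under it, $L$ consists of classes of line bundles on $X_0$.

Each element of a basis of $L$ remains algebraic on the zero locus of one holomorphic function. Along the divisor of singular fibres these functions are values of $\phi$, so their differentials are independent. Their common zero locus is therefore smooth and transverse to this divisor. A transverse disc inside it gives a Tyurin degeneration over which $L$ and $A$ extend as line bundles.

It remains to make the model projective. Since $A_1^2 + A_2^2 = \lambda^2 > 0$, we may assume that $A_1$ is big, and then $A \cdot C > 0$. Flop $(-1)$-curves orthogonal to $A$ from $V_1$ to $V_2$ until none remain. This preserves $\phi$, the number $A \cdot C$, and the nefness of $A$. A $(-2)$-curve on either component is disjoint from $C$, so it gives a root in $\ker\phi = L$, on which $A$ is nonzero. By adjunction and the Hodge index theorem, $A_1$ is now ample, and every curve on $V_2$ orthogonal to $A_2$ meets $C$ positively. By Nakai's criterion, $A - s\xi = (A_1 - sC, A_2 + sC)$ is ample for small rational $s > 0$. After shrinking the disc, a multiple of this class is relatively ample.
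\end{proof}

\begin{theorem}\label{thm:weakconverse}
Let $Y$ be a very general $\Lc$-quasipolarized K3 surface with an elliptic fibration, and suppose that $\Lc^\perp = H \oplus L$ with $\tau \in H$ primitive and isotropic. Then there is a projective $L$-polarized Tyurin degeneration with mirror lattice $\Lc$, and an allowable loop of class $\pm\tau$ with a marking $\mu$ by its components, such that $\psi_\mu(\Gamma)$ is orthogonal to $L$. If the fibration has a section, then both sides are doubly admissible and $\psi_\mu(\Gamma) = L^\perp$.
\end{theorem}

\begin{proof}
We have $L^\perp = H \oplus \Lc$, so $J := \bZ F \oplus \bZ\tau$ is a primitive isotropic plane in $L^\perp$. Apply Proposition \ref{prop:existence}, and then apply Theorem \ref{thm:mirror} to the datum of Example \ref{ex:datum}. If there is a section, then $F$ is $1$-admissible in $\Lc$, and we are in the doubly admissible case of that example.
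\end{proof}

If the loop is prescribed as well, the converse is false.

\begin{theorem}\label{thm:noconverse}
Let $\Lc = H \oplus \langle -4 \rangle$. A very general $\Lc$-quasipolarized K3 surface has an elliptic fibration and an allowable loop, for which the quasipolarization is compatible and doubly admissible, with the following property. There is no lattice polarized Tyurin degeneration admitting an isometry $\psi\colon J^\perp/J \to I^\perp/I$ with $\psi(\Gamma) \subset L^\perp$ and $\psi(\varphi_Y([r_i(b)]^\perp)) = \varphi_X(K_{V_i}^\perp)$ for $i = 1,2$.
\end{theorem}

\begin{proof}
The surface $y^2 = x^3 + t^8x + 1$ has $24$ singular fibres. Its section $(0,1)$ is disjoint from the zero section, and so gives a class $v$ of square $-4$ orthogonal to the fibre and the zero section. This surface belongs to the $\Lc$-quasipolarized family, which is irreducible. Hence a very general member $Y$ has $\NS(Y) = H \oplus \bZ v$ and $24$ singular fibres.

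Take any lattice polarized Tyurin degeneration with $(K_{V_1}^2,K_{V_2}^2) = (-1,1)$, for instance one from \cite[Section 3.3]{DJPT}. Then
\[\Lambda = K_{V_1}^\perp \oplus K_{V_2}^\perp, \qquad K_{V_1}^\perp \cong H \oplus E_8, \qquad K_{V_2}^\perp \cong E_8.\]
Choose a nonzero isotropic vector $\nu \in K_{V_1}^\perp$ and orthogonal roots $\rho_1,\rho_2 \in K_{V_2}^\perp$. All vectors of square $-4$ in the even unimodular lattice $H \oplus \Lambda$ are equivalent. So we may identify $H_2(Y;\bZ)$ with $H \oplus H \oplus \Lambda$, where the first summand is spanned by the fibre and the section, in such a way that
\[v = 3\nu + \rho_1 + \rho_2.\]
Let $\tau$ be a primitive isotropic vector in the second summand.

Apply Theorem \ref{thm:mirror} to the datum $(H,F,\tau,\mathrm{id})$, for which condition (1) is vacuous. Since $Y$ has $24$ singular fibres, it is a general member for this datum. So it has a marked allowable loop of class $\pm\tau$ with $\psi_\mu = \mathrm{id}$. The $\Lc$-quasipolarization is compatible with this loop and doubly admissible, and $\Gamma = \bZ v$.

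Now suppose that some Tyurin degeneration, with polarizing divisor $A$, admits an isometry $\psi$ as in the statement. From here on $V_1$ and $V_2$ denote its components, and we identify $\nu,\rho_1,\rho_2$ with their images under $\psi$. Comparing ranks gives $(K_{V_1}^2,K_{V_2}^2) = (-1,1)$. The Hodge index theorem gives $A_1 \cdot \nu \neq 0$. Replacing $\psi$ by $-\psi$ if necessary, we may assume that $A_1 \cdot \nu > 0$.

On $V_1$ we have $\nu - C \in \calE_1$, and $K_{V_1} - (\nu - C) = -\nu$ is not effective. So $\nu - C$ is effective by Lemma \ref{lem:chamber}, and $A_1 \cdot \nu \geq A \cdot C$. On $V_2$ we have $C + \rho_j \in \calE_2$, and $K_{V_2} - (C + \rho_j)$ is negative on the nef curve $C$. So $C + \rho_j$ is effective, and $A_2 \cdot \rho_j \geq -A \cdot C$. Therefore
\[\varphi_X(A) \cdot \psi(v) \geq 3A \cdot C - 2A \cdot C > 0.\]
This is a contradiction, because $\varphi_X(A) \in L$ and $\psi(v) \in L^\perp$.
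\end{proof}

\end{document}
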